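# The Size of the Bubble in Quadratic Rough Heston Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We quantify the failure of the martingale property in quadratic Volterra Heston models, for every Hurst index $H\in(0,\frac12]$ and every nonzero correlation. We find the exact logarithmic asymptotics of the martingale defect $m(T)$ at short maturities. We prove that $m$ is continuously differentiable with $m'>0$, and that call prices at large log-strike $k$ are equivalent to an explicit multiple of $m'(T)k^{-1/(2H)}$. We also determine the logarithmic tails of realized variance and of the VIX. The VIX implied volatility is equivalent to $\nu(k/T)^{1/2-H}$ at large strikes, where $\nu$ is the asymptotic slope of the volatility function.

**Keywords:** quadratic rough Heston model; strict local martingale; martingale defect; stochastic Volterra equations; explosion time; VIX.

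## 1. Introduction

### 1.1. Motivation

Let a discounted price $S$ be a positive local martingale with $S_0=1$. Its *martingale defect*
$$m(T):=1-\mathbb E[S_T]$$
is the amount by which put–call parity fails at maturity $T$, and it measures the bubble in the price [10]. Whether $m$ vanishes was decided for lognormal volatility models in [23, 17, 20], and for the rough Bergomi model by Gassiat [11]. The finite moments of the price in the latter model were identified by Bourdon and Jeannin [5].

Guyon, Jeannin and Jourdain [14] recently gave criteria for a large class of Volterra models. One application concerns the model introduced by Gatheral, Jusselin and Rosenbaum [12] to fit SPX and VIX smiles jointly:
$$\frac{dS_t}{S_t}=\sqrt{V(X_t)}\,dW^\rho_t,\qquad X_t=g(t)+\int_0^tK(t-s)\sqrt{V(X_s)}\,dW_s,\tag{1.1}$$
where $V(x)=a_0+a_1(x-a_2)^2$ and $a_0,a_1>0$. They prove that $S$ is a strict local martingale when $K$ is smooth and $\rho\ne0$, and they credit the Markovian case with $\rho=1$ to Bondi and Forde. They expect the same conclusion for the rough kernels used in practice, and leave this open.

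A user of (1.1) also needs to know how large the bubble is and which prices reflect it. Jacquier and Keller-Ressel [16] describe its effect on put-implied volatility, taking $m(T)$ as given. Karatzas and Ruf [19] study the law of the explosion time for one-dimensional diffusions. For a related lognormal Volterra model, Sepp and Rakhmonov [22] compute the growth of the second moment of volatility, and they estimate the defect of a three-factor approximation by simulation. We are not aware of earlier results on the size or regularity of $m$, or on the wings of the smiles, in the rough model (1.1).

This paper answers these questions. Table 1 summarizes the results for $K(t)\sim t^{H-1/2}/\Gamma(H+\frac12)$ at zero, with $\nu=\sqrt{a_1}$ and $\alpha=H+\frac12$. They contain, in particular, the strict local martingale property for rough kernels.

**Table 1.** Asymptotics in model (1.1) for $\rho\neq0$.

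| Quantity | Regime | Equivalent | Result |
|---|---|---|---|
| $-\log\mathbb P(\mathrm{VIX}_T\ge R)$ | $R\to\infty$ | $(\log R)^{1+2H}/(2\nu^2T^{2H})$ | Theorem 1 |
| VIX implied volatility | $k\to\infty$ | $\nu\,(k/T)^{1/2-H}$ | Theorem 1 |
| $-\log m(T)$ | $T\to0$ | $(\alpha\log\frac1T)^{1+2H}/(2\nu^2T^{2H})$ | Theorem 2 |
| $\mathbb E[(S_T-e^k)^+]$ | $k\to\infty$ | $m'(T)\Big(\dfrac{\Gamma(2\alpha)^2}{4H\rho^2\nu^2\Gamma(\alpha)^2\,k}\Big)^{1/(2H)}$ | Theorem 3 |

The proofs have three parts.

First, we obtain the sharp growth rate of high moments of volatility from an energy inequality for the Markovian lift of the equation. Such lifts go back to [8]; see also [1, 15]. The growth rate resembles the intermittency of the stochastic heat equation [9].

Second, we study explosion path by path, using integrated variance as a clock. This step uses test functions in the spirit of Kaplan [18], and the contraction property of monotone maps that are homogeneous of degree less than one [6]. Self-similar blow-up rates for deterministic Volterra equations were found by asymptotic analysis in [21].

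Third, we show that the explosion time has a continuous positive density. We use coupling by change of measure [3]. Hamaguchi [15] constructs an asymptotic coupling of Volterra equations. We need one that succeeds exactly in finite time, and obtain it by truncating the kernel at a shrinking scale.

## 2. Framework and main results

### 2.1. Framework

Let $W,W^\perp$ be independent Brownian motions, $\rho\in[-1,1]$, and $W^\rho=\rho W+\sqrt{1-\rho^2}\,W^\perp$. Under $\mathbb P$, we consider
$$\frac{dS_t}{S_t}=\sigma_t\,dW_t^\rho,\quad S_0=1,\qquad \sigma_t:=\sigma(X_t),\qquad X_t=g(t)+\int_0^tK(t-s)\sigma_s\,dW_s.\tag{2.1}$$
Fix $H\in(0,\frac12]$, and set $\alpha:=H+\frac12$ and $K_H(t):=t^{\alpha-1}/\Gamma(\alpha)$.

**Assumption 1.**

**1.1. Kernel.** $K$ is completely monotone and $K(t)\sim K_H(t)$ as $t\downarrow0$.

**1.2. Volatility.** We have $\rho\ne0$. The function $\sigma$ is Lipschitz, $\inf_x\sigma(x)/(1+|x|)>0$, and
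$$\nu:=\limsup_{|x|\to\infty}\frac{\sigma(x)}{|x|}=\lim_{x\to+\infty}\frac{\sigma(\operatorname{sgn}(\rho)x)}{x}.$$

**1.3. Initial curve.** We have $g\in\mathcal C_M$ for some $M$. Here $\mathcal C_M$ is the set of $g\in C([0,\infty))\cap C^2((0,\infty))$ such that $|g(t)|+t|g'(t)|+t^2|g''(t)|\le M$ for all $t>0$.

**Example 1.** Assumption 1.1 covers the fractional, gamma and Mittag-Leffler kernels. For $H=\frac12$, it covers convex combinations of exponentials. A constant factor $c>0$ in front of $K$ only changes $\nu$ into $c\nu$.

Assumption 1.2 holds for (1.1) with $\nu=\sqrt{a_1}$. It also holds for the Heston+ extension considered in [14], where $b_0((x_0-x)^+)^p$ is added to $V$, if $1\le p<2$. For $p=2$ and $\rho<0$, it holds with $\nu=\sqrt{a_1+b_0}$.

Assumption 1.3 allows constant curves. By (A.1) below, it also allows the curves generated by a finite history of the model.

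Fix $\Delta>0$ and define
$$A_t:=\int_0^t\sigma_s^2\,ds,\qquad \mathrm{VIX}_T:=\Big(\frac1\Delta\,\mathbb E[A_{T+\Delta}-A_T\mid\mathcal F_T]\Big)^{1/2},\qquad I_T(R):=\frac{(\log R)^{1+2H}}{2\nu^2T^{2H}}.$$
Let $\Sigma(T,k)$ be the Black implied volatility of the call on $\mathrm{VIX}_T$ with strike $e^k\mathbb E[\mathrm{VIX}_T]$.

### 2.2. Tails of volatility

**Theorem 1.** *Under Assumption 1, the following statements hold.*

**(i)** *For every $\bar T>0$, we have $-\log\mathbb P(A_T\ge R^2T)\sim I_T(R)$ as $R\to\infty$, uniformly in $T\in(0,\bar T]$.*

**(ii)** *For every $T>0$, we have $-\log\mathbb P(\mathrm{VIX}_T\ge R)\sim I_T(R)$ as $R\to\infty$.*

**(iii)** *For every $T>0$, as $k\to+\infty$,*
$$\Sigma(T,k)\sim\nu\Big(\frac kT\Big)^{\frac12-H},\qquad -\log\big(e^k\,\mathbb E[(e^{-k}-S_T)^+]\big)\sim I_T(\sqrt k).$$

Thus the VIX smile is unbounded at large strikes exactly when the kernel is rough.

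### 2.3. The martingale defect

**Theorem 2.** *Under Assumption 1, as $T\downarrow0$,*
$$-\log m(T)\sim I_T(T^{-\alpha})=\frac{\big(\alpha\log\frac1T\big)^{1+2H}}{2\nu^2T^{2H}}.$$

Heuristically, adding a constant drift $u$ to $W$ costs $u^2T/2$ and makes $X$ grow like $\exp((\nu u)^{1/\alpha}t)$. This explains $I_T$. Under the share measure, the drift $\rho\sigma^2$ takes over at the level $T^{-\alpha}$ and causes explosion. The size of $\rho$ therefore does not appear in Theorem 2.

**Theorem 3.** *Under Assumption 1, the following statements hold.*

**(i)** *The defect $m$ is differentiable, $m'$ is locally Hölder continuous, and $m'(T)>0$ for every $T>0$.*

**(ii)** *For every $T>0$, as $k\to+\infty$,*
$$\mathbb E[(S_T-e^k)^+]\sim m'(T)\Big(\frac{b^2}{4Hk}\Big)^{\frac1{2H}},\qquad b:=\frac{\Gamma(2\alpha)}{|\rho|\,\nu\,\Gamma(\alpha)}.$$

By (i), $S$ is a strict local martingale on every nontrivial time interval. By (ii), call prices decay only logarithmically in the strike, and they are proportional to the rate at which $\mathbb E[S_T]$ decreases. Integrating (ii) against $k^{r-1}dk$ shows that, for $r>0$,
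$$\mathbb E[S_T(\log^+S_T)^r]<\infty\iff r<\frac1{2H}.$$

## 3. Girsanov reduction and preliminary results

Replacing $(X,W,g,\sigma)$ by $(-X,-W,-g,\sigma(-\,\cdot))$ if necessary, we assume $\rho>0$. Throughout, $\bar T\ge1$ is an arbitrary horizon. Constants $c,C>0$ may depend on $\bar T$, on the model and on fixed auxiliary parameters.

We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$ and $\hat f$ for a Laplace transform. We fix $\beta\in(1-\alpha,\frac12)$ and denote by $[f]_a$ the $\beta$-Hölder seminorm of $f$ on $[0,a]$.

### 3.1. The kernel

By Bernstein's theorem, $K(t)=\int e^{-xt}\mu(dx)$ for a nonnegative measure $\mu$ on $[0,\infty)$. Hence $K$ is positive and nonincreasing, and
$$t^j|K^{(j)}(t)|\le C_jK(t/2),\qquad \hat K(z)=\int\frac{\mu(dx)}{z+x}\underset{z\to\infty}\sim z^{-\alpha}.\tag{3.1}$$
On bounded intervals, we have $ct^{\alpha-1}\le K(t)\le Ct^{\alpha-1}$.

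There is a locally finite measure $\mathcal R\ge0$ with $K*\mathcal R=1$ [13, Chapter 5, Theorem 5.4]. Thus every $f\in C^1([0,\bar T])$ with $f(0)=0$ satisfies
$$f=K*v,\qquad v:=\mathcal R*f',\qquad \|v\|_{L^2(0,\bar T)}\le C\|f'\|_{L^2(0,\bar T)}.\tag{3.2}$$

### 3.2. The shifted system

Since $\sigma$ is Lipschitz, (2.1) has a unique continuous strong solution, and all moments of $X$ are locally bounded in time [2, 24]. We denote by $\mathbb Q=\mathbb Q^g$ a probability under which, with the same letters,
$$X_t=g(t)+\int_0^tK(t-s)\,dZ_s,\qquad dZ_t=\sigma_t\,dW_t+\rho\sigma_t^2\,dt,\qquad \log S_t=\int_0^t\sigma_s\,dW^\rho_s+\frac{A_t}2,\tag{3.3}$$
where $Z_0=0$. By truncation, (3.3) has a unique strong solution up to the explosion time $\tau$ of $|X|$. Under $\mathbb P$, we set $Z:=\int\sigma\,dW$ and $\tau:=\infty$.

The process $Z$ is locally $\beta$-Hölder on $[0,\tau)$, and $\alpha+\beta>1$. Integration by parts therefore gives, simultaneously for all $t<\tau$,
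$$X_t=g(t)+K(t)Z_t+\int_0^t|K'(t-s)|(Z_t-Z_s)\,ds.\tag{3.4}$$
For a stopping time $\zeta<\tau$, we define the *restarted curve*
$$g_\zeta(t):=g(\zeta+t)+\int_0^\zeta K(\zeta+t-s)\,dZ_s.$$

We use $A$ as a clock. Set $t_a:=\inf\{t:A_t\ge a\}$ and
$$y(a):=\sigma_{t_a},\qquad w_a(r):=K(t_a-t_r),\qquad D(a):=\int_0^aw_a(r)\,dr.$$
Then $t_a-t_r=\int_r^ay^{-2}$, and $w_a$ is nondecreasing. By the Dambis–Dubins–Schwarz theorem, $\int_0^t\sigma\,dW=B_{A_t}$ for a Brownian motion $B$. Under $\mathbb Q$, formula (3.4) becomes
$$X_{t_a}=g(t_a)+\rho D(a)+\mathcal N(a),\qquad \mathcal N(a):=w_a(0)B_a+\int_0^a(B_a-B_r)\,dw_a(r).\tag{3.5}$$

**Lemma 3.1.** *Set $\bar y(a):=\sup_{r\le a}y(r)$. Under $\mathbb Q$, if $a<A_\tau$ and $t_a\le\bar T$, then*
$$|\mathcal N(a)|\le C[B]_a\,a^{\alpha+\beta-1}\,\bar y(a)^{1-2H},\qquad \bar y(a)^{2H}\le C\big(1+a^\alpha+[B]_a\,a^{\alpha+\beta-1}\big).$$
*Moreover, $A_\tau=\infty$ almost surely.*

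*Proof.* Let $r<a'\le a$. Since $t_{a'}-t_r\ge(a'-r)/\bar y(a)^2$, we have $w_{a'}(r)\le C\bar y(a)^{1-2H}(a'-r)^{\alpha-1}$. Tonelli's theorem gives
$$|\mathcal N(a')|\le\beta[B]_a\int_0^{a'}w_{a'}(r)(a'-r)^{\beta-1}dr.$$
This proves the first bound, uniformly in $a'\le a$. Likewise, $D(a')\le C\bar y(a)^{1-2H}a^\alpha$. The second bound follows from (3.5) and $c\le y\le C(1+|X|)$.

If $\tau$ and $A_\tau$ were both finite, the second bound would keep $X$ bounded on $[0,\tau)$, which is impossible. If $\tau=\infty$, then $A_\tau=\infty$ because $\sigma\ge c$. ∎

We shall use the events
$$\mathcal G_n:=\{[B]_a\le a^{3/4-\beta}\text{ for all }a\ge n\}.$$
On $\mathcal G_n$, we have $|B_r|\le(r\vee n)^{3/4}$ for all $r$. Scaling, Fernique's theorem and a union bound over dyadic intervals show that $\mathcal G_n^c$ has probability at most $Ce^{-c\sqrt n}$.

Suppose that a probability $\mathbb M'$ has density $\mathcal E=\exp(\int\theta\,dW-\frac12\int\theta^2)$ with respect to $\mathbb M$, where $\int\theta^2\le\Theta$ for a constant $\Theta$. Then $\|\mathcal E\|_r\le e^{(r-1)\Theta/2}$ for $r>1$. Hölder's inequality gives, for every event $E$,
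$$\mathbb M'(E)\le e^{(r-1)\Theta/2}\,\mathbb M(E)^{1-1/r}.\tag{3.6}$$

The next lemma is the classical reduction of [23, 17, 20]; compare [14, Lemma 3.1].

**Lemma 3.2.** *For every nonnegative measurable functional $F$ of $(X,S)$ on $[0,T]$, we have $\mathbb E[S_TF]=\mathbb E^{\mathbb Q}[F\mathbf 1_{\{\tau>T\}}]$. In particular, $m(T)=\mathbb Q(\tau\le T)$. Moreover, for $a>0$ and $r>1$,*
$$\mathbb Q(t_a\le T)\le e^{(r-1)a/2}\,\mathbb P(t_a\le T)^{1-1/r}.\tag{3.7}$$

*Proof.* By Novikov's criterion, $S_{t_a\wedge T}$ is a probability density. Under the corresponding measure, $(X,S)$ solves (3.3) up to $t_a\wedge T$. Pathwise uniqueness identifies its stopped law with the one under $\mathbb Q$. Now (3.7) follows from (3.6), applied with $W^\rho$ in place of $W$. We also obtain
$$\mathbb E[S_TF\mathbf 1_{\{t_a>T\}}]=\mathbb E^{\mathbb Q}[F\mathbf 1_{\{t_a>T\}}].$$
Let $a\to\infty$ and use $A_\tau=\infty$. ∎

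## 4. Tails of volatility: Proof of Theorem 1

### 4.1. A sharp moment bound

Set
$$\Lambda_p:=\sup_{z\ge0}\Big(z-\frac{z^{2\alpha}}{2p\nu^2}\Big)=\frac H\alpha\Big(\frac{\nu^2p}{\alpha}\Big)^{\frac1{2H}}.$$

**Lemma 4.1.** *For every $\varepsilon>0$, there are $C$ and $p_0$ such that, under $\mathbb P$,*
$$\forall p\ge p_0,\ \forall t\in[0,\bar T],\qquad \|\sigma_t\|_p\le Ce^{(1+\varepsilon)\Lambda_pt}.$$

*Proof.* Let $p>4$, $\lambda:=p^{1/(2H)}$, $\Lambda:=(1+\varepsilon)\Lambda_p$, and
$$G:=\sup_{t\le\bar T}e^{-\Lambda t}\|\sigma_t\|_p<\infty.$$
The constants below depend neither on $p$ nor on the cutoff parameter $L\ge1$.

**Step 1: Slow and fast modes.** Define
$$U_t(x):=\int_0^te^{-x(t-s)}\sigma_s\,dW_s,\qquad Y^L_t:=\int_{[0,L\lambda]}U_t\,d\mu,\qquad \xi^L:=X-Y^L.$$
Then $\xi^L-g$ is a stochastic convolution whose kernel satisfies
$$\int_{(L\lambda,\infty)}e^{-xt}\mu(dx)\le e^{-L\lambda t/2}K(t/2).$$
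The squared $L^2(0,\bar T)$ norm of this kernel is at most $C(L\lambda)^{-2H}=CL^{-2H}/p$. The Burkholder–Davis–Gundy (BDG) inequality holds with constant $2\sqrt p$ [7]. Together with Minkowski's inequality, it gives
$$\|\xi^L_t\|_p\le M+CL^{-H}Ge^{\Lambda t}.\tag{4.1}$$
We also have $\mu_L:=\mu([0,L\lambda])\le eK(1/(L\lambda))\le C(L\lambda)^{1-\alpha}$.

Let $|U|$ be the norm of $U$ in $L^2([0,L\lambda],\mu)$, and set
$$F:=\sup_{t\le\bar T}e^{-\Lambda t}\big\||U_t|\big\|_p<\infty,\qquad \tilde F:=\lambda^{(1-\alpha)/2}F.$$
Fix $L_0$ so large that $\operatorname{Lip}(\sigma)\,CL_0^{-H}\le\frac12$, with $C$ as in (4.1). For $L\ge L_0$, we have $|Y^{L_0}|\le\mu_{L_0}^{1/2}|U|$. The decomposition $X=Y^{L_0}+\xi^{L_0}$ then yields
$$G\le C(1+\tilde F).\tag{4.2}$$

**Step 2: The energy inequality.** Write $Y=Y^L$, $\xi=\xi^L$, and $\Psi:=\int_{[0,L\lambda]}xU(x)^2\mu(dx)$. By Itô's formula, the drift of $|U|^p$ is
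$$p|U|^{p-2}\Big(-\Psi+\frac{\mu_L}2\sigma^2\Big)+\frac{p(p-2)}2|U|^{p-4}Y^2\sigma^2.\tag{4.3}$$
Fix $\nu_1>\nu$ and $\vartheta<1$. Assumption 1.2 and Young's inequality give
$$Y^2\sigma^2\le\nu_1^2Y^4+C(1+\xi^4).$$
By (3.1), there is $z_0>0$ such that $1/\hat K(z)\ge\vartheta z^\alpha$ for $z\ge z_0$. The Cauchy–Schwarz inequality gives
$$Y^2\le\hat K(z)\,(z|U|^2+\Psi).$$
When $U\ne0$, we apply this with $z=z_0+z_1$, where $\vartheta z_1^\alpha=p\nu_1^2Y^2/|U|^2$. We obtain
$$\frac{p\nu_1^2}2\frac{Y^4}{|U|^4}-\frac{\Psi}{|U|^2}\le z_0+z_1-\frac{\vartheta^2z_1^{2\alpha}}{2p\nu_1^2}\le z_0+\Big(\frac{\nu_1}{\vartheta\nu}\Big)^{1/H}\Lambda_p.$$
Choose $\nu_1/\vartheta$ close to $\nu$. For large $p$, the right-hand side is then at most $(1+\frac\varepsilon2)\Lambda_p$. Hence (4.3) is at most
$$p\big(1+\tfrac\varepsilon2\big)\Lambda_p|U|^p+Cp^2|U|^{p-4}(1+\xi^4)+p\mu_L|U|^{p-2}\sigma^2.$$

**Step 3: Absorption.** Take expectations, and use Hölder's inequality and (4.1). Since $U_0=0$ and $\Lambda-(1+\frac\varepsilon2)\Lambda_p\ge c\lambda$, integration of the resulting differential inequality gives
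$$F^p\le\frac{C}{p\lambda}\Big(p^2F^{p-4}(1+L^{-4H}G^4)+p\mu_LF^{p-2}G^2\Big).$$
We have $\lambda^{2\alpha-1}=p$. Together with (4.2), this yields
$$\tilde F^4\le C\big(1+L^{-4H}G^4+L^{1-\alpha}p^{-1}\tilde F^2G^2\big)\le C+C\big(L^{-4H}+L^{1-\alpha}p^{-1}\big)(1+\tilde F)^4.$$
Choosing first $L$ and then $p_0$ large gives $\tilde F\le C$. By (4.2), $G\le C$. ∎

### 4.2. A change of drift

Let $(\mathbb M,\varrho)$ be either $(\mathbb P,0)$ or $(\mathbb Q,\rho)$. Fix $\nu'\in(0,\nu)$ and $C_0\ge0$ such that $\nu'x\le\sigma(x)+C_0$ for all $x$. Put $C_1:=2(1+M+C_0/\nu')$. For $T\le\bar T$ and $\lambda\ge1/T$, define
$$\theta_t:=\frac1{\hat K(\lambda)}\Big(\frac1{\nu'}+\frac{C_1}{\sigma_t}\mathbf 1_{\{t\le1/\lambda\}}\Big)\mathbf 1_{\{t<T\wedge\tau\}}.$$
Let $\mathbb M^\theta$ be the equivalent measure under which $W^\theta:=W-\int\theta\,dt$ is a Brownian motion, and let $\mathbb E^\theta$ be its expectation. By (3.1), uniformly in $T\le\bar T$,
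$$\int_0^T\theta_t^2\,dt\le\Theta,\qquad \Theta=(1+o(1))\frac{(\lambda T)^{1+2H}}{\nu'^2\,T^{2H}}\quad\text{as }\lambda T\to\infty.\tag{4.4}$$

**Lemma 4.2.** *Let $\zeta=t_a\wedge T$ for some $a>0$, or let $\zeta=T$ and $\mathbb M=\mathbb P$. Then*
$$1\le\mathbb E^\theta\big[e^{-\lambda\zeta}\big(C_1+\lambda\hat g_\zeta(\lambda)\big)\big].\tag{4.5}$$
*If $a=R^2T$ with $R\ge1$, then*
$$1\le C\,\lambda T\,R\,(1+\varrho RT^\alpha)\Big(e^{-\lambda T}+\mathbb M^\theta(t_a\le T)^{1/2}\Big).\tag{4.6}$$

*Proof.* The process $g(t)+\int_0^{t\wedge\zeta}K(t-s)\,dZ_s$ equals $X_t$ before $\zeta$ and $g_\zeta(t-\zeta)$ afterwards. Taking its Laplace transform gives
$$\int_0^\zeta e^{-\lambda t}X_t\,dt+e^{-\lambda\zeta}\hat g_\zeta(\lambda)=\hat g(\lambda)+\hat K(\lambda)\int_0^\zeta e^{-\lambda t}\,dZ_t.$$
The first term on the left is at most $\frac1{\nu'}\int_0^\zeta e^{-\lambda t}\sigma_t\,dt+\frac{C_0}{\nu'\lambda}$. Since $dZ=\sigma\,dW^\theta+(\theta\sigma+\varrho\sigma^2)\,dt$, the right-hand side is at least
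$$-\frac M\lambda+\frac1{\nu'}\int_0^\zeta e^{-\lambda t}\sigma_t\,dt+\frac{C_1}\lambda\Big(\frac12-e^{-\lambda\zeta}\Big)+\hat K(\lambda)\int_0^\zeta e^{-\lambda t}\sigma_t\,dW^\theta_t.$$
The last term has mean zero. This proves (4.5).

The function $s\mapsto\int_0^\infty e^{-\lambda t}K(\zeta+t-s)\,dt$ is nondecreasing on $[0,\zeta]$ and bounded by $\hat K(\lambda)$. Integration by parts gives
$$\lambda|\hat g_\zeta(\lambda)|\le M+2\lambda\hat K(\lambda)\sup_{[0,\zeta]}|Z|.$$
For $\zeta=t_a\wedge T$, Doob's inequality and $\int_0^\zeta\sigma\,dt\le\sqrt{aT}$ show that, under $\mathbb M^\theta$,
$$\|C_1+\lambda\hat g_\zeta(\lambda)\|_2\le C\big(1+\lambda^{1-\alpha}(\sqrt a+\varrho a)+\lambda\sqrt{aT}\big)\le C\lambda T\,R\,(1+\varrho RT^\alpha).$$
Now (4.6) follows from (4.5) and the Cauchy–Schwarz inequality. ∎

### 4.3. Proof of Theorem 1

**Step 1: Realized variance.** By Jensen's inequality and Lemma 4.1,
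$$\mathbb P(A_T\ge R^2T)\le\big(CR^{-1}e^{(1+\varepsilon)\Lambda_pT}\big)^p.$$
Take $p=\alpha\nu^{-2}(\log R/T)^{2H}$, so that $\Lambda_pT=\frac H\alpha\log R$. Since $1-\frac H\alpha=\frac1{2\alpha}$, we obtain
$$-\log\mathbb P(A_T\ge R^2T)\ge(1-2H\varepsilon-o(1))\,I_T(R).\tag{4.7}$$

Conversely, use (4.6) with $\mathbb M=\mathbb P$ and $\lambda T=(1+\varepsilon)\log R$. It gives $\mathbb P^\theta(A_T\ge R^2T)\ge R^{-3}$ for large $R$. By (3.6) and (4.4),
$$-\log\mathbb P(A_T\ge R^2T)\le\frac{3r}{r-1}\log R+(r+o(1))(1+\varepsilon)^{1+2H}\frac{\nu^2}{\nu'^2}\,I_T(R).\tag{4.8}$$
We have $\log R=o(I_T(R))$, and all these estimates are uniform in $T\le\bar T$. Letting $r\downarrow1$, $\nu'\uparrow\nu$ and $\varepsilon\downarrow0$ proves (i).

**Step 2: The VIX.** Under $\mathbb P$, we have $g_T(t)=\mathbb E[X_{T+t}\mid\mathcal F_T]$. The function $v(t):=\mathbb E[\sigma_{T+t}^2\mid\mathcal F_T]$ satisfies
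$$c\,g_T^2\le v\le C(1+g_T^2+K^2*v).$$
Multiply the upper bound by $e^{-zt}$ with $z$ large, integrate over $[0,\Delta]$, and absorb the convolution. This gives
$$c\Big|\int_0^\Delta g_T\,dt\Big|\le\mathrm{VIX}_T\le C\Big(1+\int_0^\Delta g_T^2\,dt\Big)^{1/2}.$$
The BDG inequality and Lemma 4.1 therefore yield
$$\|\mathrm{VIX}_T\|_p\le C\sqrt p\,e^{(1+\varepsilon)\Lambda_pT}.\tag{4.9}$$
For fixed $T$, the choice of $p$ in Step 1 has $\log p=o(\log R)$. Hence (4.7) also holds for the event $\{\mathrm{VIX}_T\ge R\}$.

For the converse, take $\lambda T=(1+\varepsilon)\log R$. The function
$$f(t):=\mathbb E^\theta[g_T(t)]-g(T+t)=\int_0^TK(T+t-s)\,\mathbb E^\theta[\theta_s\sigma_s]\,ds$$
is nonnegative and nonincreasing. By (4.5) with $\zeta=T$,
$$e^{\lambda T}-C\le\lambda\hat f(\lambda)\le\Big(\lambda+\frac1\Delta\Big)\int_0^\Delta f\,dt.$$
Thus $\mathbb E^\theta[\mathrm{VIX}_T]\ge ce^{\lambda T}/\lambda\ge2R$ for large $R$. With $p=\lambda^{2H}$, Hölder's inequality, (4.4) and (4.9) give
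$$\mathbb E^\theta[\mathrm{VIX}_T^2]\le e^{\Theta/(2(p-1))}\|\mathrm{VIX}_T\|_{2p}^2\le e^{C\lambda}.$$
By the Paley–Zygmund inequality, $\mathbb P^\theta(\mathrm{VIX}_T\ge R)\ge R^{-C}$. We conclude as in (4.8). This proves (ii).

**Step 3: Wings.** We use the tail-wing formula of Benaim and Friz [4, Theorem 1]. Suppose that a positive variable $V$ has mean one and a finite moment of some order greater than one. Suppose also that $\ell(k):=-\log\mathbb P(V>e^k)$ is regularly varying with positive index. Then its total implied variance is equivalent to $k\,\psi(\ell(k)/k-1)$, where $\psi(x)=2-4(\sqrt{x^2+x}-x)$. Since $\psi(x)\sim1/(2x)$ at infinity, (ii) gives
$$\Sigma(T,k)^2\,T\sim\nu^2T^{2H}k^{1-2H}.$$

Under $\mathbb P$, we have $\log S_T=B'_{A_T}-A_T/2$ for a Brownian motion $B'$. Outside an event of probability $Ce^{-c\sqrt k}$, we have $|B'_r|\le(r\vee k)^{3/4}$ for all $r$. Outside that event and for large $k$,
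$$\tfrac12\mathbf 1_{\{A_T\ge4k\}}\le(1-e^kS_T)^+\le\mathbf 1_{\{A_T\ge k\}}.$$
The put asymptotics follow from (i). ∎

## 5. Size of the defect: Proof of Theorem 2

### 5.1. Time to explosion

We first show that, once $A$ is large, explosion follows quickly on $\mathcal G_n$. The argument is pathwise and tolerates an extra nonnegative drift. Under $\mathbb Q^\theta$, we let $B$ be the Dambis–Dubins–Schwarz Brownian motion of $\int\sigma\,dW^\theta$. Under either $\mathbb Q$ or $\mathbb Q^\theta$, we then have
$$Z_t=B_{A_t}+\rho A_t+V_t$$
with $V$ continuous and nondecreasing.

**Lemma 5.1.** *Under $\mathbb Q$ or $\mathbb Q^\theta$, there are $C$ and $n_0$, independent of $\theta$, with the following property. For $n\ge n_0$, on $\mathcal G_n\cap\{t_{n^2}\le\bar T\}$,*
$$\forall a\ge n^2,\qquad\tau-t_a\le Ca^{-1/(2H)}.$$

*Proof.* Set $a_j:=2^jn$, $h_j:=t_{a_{j+1}}-t_{a_j}$, and $\vartheta:=2^{-1/H}\wedge(2\bar T)^{-1}$.

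**Step 1: One doubling of $A$.** Let $j\ge1$, $s:=t_{a_j}$ and $h:=h_j\wedge1$. Suppose that $h\ge\vartheta h_{j-1}$. By Fubini's theorem and continuity, the identity $\int_0^t(X-g)=(K*Z)(t)$ holds for all $t<\tau$ simultaneously. Hence, path by path,
$$\int_s^{s+h}(X_t-g(t))\,dt=\int_0^{s+h}\varphi(r)\,dZ_r,\qquad\varphi(r):=\int_{s\vee r}^{s+h}K(t-r)\,dt.\tag{5.1}$$
The function $\varphi$ is nondecreasing on $[0,s]$ and decreases to zero on $[s,s+h]$. Its maximum is at most $Ch^\alpha$. On $\mathcal G_n$, integration by parts bounds the contribution of $B_A$ to (5.1) in absolute value by $Ch^\alpha a_j^{3/4}$.

On $[t_{a_{j-1}},t_{a_j}]$, we have $\varphi\ge hK(h+h_{j-1})\ge ch^\alpha$, and $A$ increases by $a_j/2$. The right-hand side of (5.1) is therefore at least $ch^\alpha a_j$ for large $n$. The left-hand side is at most
$$C\int_s^{s+h}\sigma_t\,dt\le C\sqrt{ha_j}.$$
It follows that $h\le Ca_j^{-1/(2H)}$. In all cases, we have proved
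$$h_j\wedge1\le\max\big(Ca_j^{-1/(2H)},\,\vartheta h_{j-1}\big).$$

**Step 2: Summation.** Since $h_0\le\bar T$, induction gives, for large $n$ and $j\ge1$,
$$h_j\le\max\big(Ca_j^{-1/(2H)},\,\vartheta^j\bar T\big)<1.$$
If $a_{j+1}>n^2$, then $a_j\le2\cdot4^j$, and so $\vartheta^j\le Ca_j^{-1/(2H)}$. Summing $h_j$ over the indices with $a_{j+1}>a$ proves the lemma. ∎

### 5.2. Proof of Theorem 2

**Step 1: Upper bound on $m$.** Take $R=T^{-\alpha}$ and $a=R^2T=T^{-2H}$. Since $A_\tau=\infty$, Lemma 3.2 gives
$$m(T)\le\mathbb Q(t_a\le T)\le e^{(r-1)a/2}\,\mathbb P(A_T\ge R^2T)^{1-1/r}.$$
We have $a=o(I_T(R))$. Applying Theorem 1(i) and then letting $r\to\infty$ gives
$$-\log m(T)\ge(1-o(1))\,I_T(T^{-\alpha}).$$

**Step 2: Lower bound on $m$.** Fix $\varepsilon>0$, and take
$$R=T^{-\alpha-\varepsilon},\qquad a=R^2T=T^{-2H-2\varepsilon},\qquad\lambda T=(\alpha+3\varepsilon)\log\tfrac1T.$$
By (4.6) with $\mathbb M=\mathbb Q$, we have $\mathbb Q^\theta(t_a\le T)\ge T^C$ for small $T$. Since $\mathbb Q^\theta(\mathcal G_{\sqrt a}^c)\le Ce^{-ca^{1/4}}$, the event $E:=\{t_a\le T\}\cap\mathcal G_{\sqrt a}$ satisfies $\mathbb Q^\theta(E)\ge T^C/2$.

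On $E$, Lemma 5.1 gives $\tau\le T+CT^{1+\varepsilon/H}\le(1+\varepsilon)T$ for small $T$. By (3.6) and (4.4),
$$-\log m((1+\varepsilon)T)\le-\log\mathbb Q(E)\le\frac{Cr}{r-1}\log\frac1T+(r+o(1))\frac{\big((\alpha+3\varepsilon)\log\frac1T\big)^{1+2H}}{2\nu'^2\,T^{2H}}.$$
Letting $r\downarrow1$, $\nu'\uparrow\nu$ and $\varepsilon\downarrow0$ completes the proof. ∎

## 6. The call wing: Proof of Theorem 3

### 6.1. Outline of the proof and the explosion profile

We work under $\mathbb Q$. Far out-of-the-money calls receive their value from paths that explode just after maturity. Lemma 6.1 determines how soon after maturity this must happen. Sections 6.2 and 6.3 show that $\tau$ has a continuous positive density. Section 6.4 combines the two facts.

Set $\gamma:=\alpha/(2H)$ and
$$\delta(a):=\Big(\frac{b^2}{2Ha}\Big)^{\frac1{2H}},\qquad y_*(a):=b\,\delta(a)^{-\alpha}.$$
Thus $y_*$ is a multiple of $a^\gamma$, and $-\delta'=y_*^{-2}$. The substitution $u=\delta(r)-\delta(a)$ and Euler's beta integral give
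$$\nu\rho\int_0^aK_H(\delta(r)-\delta(a))\,dr=\nu\rho b^2\int_0^\infty\frac{K_H(u)\,du}{(\delta(a)+u)^{2\alpha}}=y_*(a).\tag{6.1}$$

**Lemma 6.1.** *There are deterministic numbers $\varepsilon_n\to0$ such that, for large $n$, on $\mathcal G_n\cap\{t_{n^4}\le\bar T\}$,*
$$\forall a\ge n^4,\qquad\Big|\frac{y(a)}{y_*(a)}-1\Big|+\Big|\frac{\tau-t_a}{\delta(a)}-1\Big|\le\varepsilon_n.$$
*In particular, $\sigma_t\sim b(\tau-t)^{-\alpha}$ as $t\uparrow\tau$, almost surely on $\{\tau<\infty\}$.*

*Proof.* Below, $o(1)$ refers to $n\to\infty$. It is uniform over the paths in the event and over the stated ranges of $a$ and $r$.

**Step 1: The noise is negligible.** Lemma 5.1 gives $\tau\le\bar T+1$. Lemma 3.1 then gives, for $a\ge n$,
$$y(a)\le Ca^\gamma,\qquad|\mathcal N(a)|\le Ca^{\gamma-1/4}.$$
For $a\ge2n^2$, Lemma 5.1 also gives
$$D(a)\ge\frac a2K(\tau-t_{a/2})\ge ca^{1+(1-\alpha)/(2H)}=ca^\gamma.$$
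By (3.5) and Assumption 1.2, for $a\ge2n^2$,
$$y(a)=(1+o(1))\,\nu\rho\,D(a),\qquad C^{-1}\le\frac{y(a)}{y_*(a)}\le C.\tag{6.2}$$

**Step 2: Contraction.** Set $n_j:=2n^2(\log n)^j$. Suppose that, for some constant $C_j\ge1$, the ratio $y/y_*$ lies between $(1-o(1))C_j^{-1}$ and $(1+o(1))C_j$ on $[n_j,\infty)$. This holds for $j=0$ by (6.2).

Let $a\ge n_{j+1}$ and $n_j\le r<a$. The difference $t_a-t_r=\int_r^ay^{-2}$ is $o(1)$. Its ratio to $\delta(r)-\delta(a)$ lies in $[C_j^{-2},C_j^2]$, up to $o(1)$. Since $K\sim K_H$ at zero and $2(1-\alpha)=1-2H$,
$$(1-o(1))\,C_j^{-(1-2H)}\le\frac{w_a(r)}{K_H(\delta(r)-\delta(a))}\le(1+o(1))\,C_j^{1-2H}.$$
For $r\le n_j$, both $t_a-t_r$ and $\delta(r)-\delta(a)$ exceed $cn_j^{-1/(2H)}$. The range $r\le n_j$ therefore contributes $O(n_j^\gamma)=o(a^\gamma)$ both to $D(a)$ and to (6.1).

Comparing (6.1) with (6.2) shows that the hypothesis holds for $j+1$, with $C_{j+1}=C_j^{1-2H}$. We have $C_j\to1$, and $n_j\le n^4$ for each fixed $j$ and large $n$. Hence $y/y_*=1+o(1)$ on $[n^4,\infty)$. Finally, $\tau-t_a=\int_a^\infty y^{-2}$, and $\mathcal G_n$ holds almost surely for all large $n$. ∎

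### 6.2. An exact coupling

For Borel sets $I$, write $F^g(I):=\mathbb Q^g(\tau\in I)$. Let $\mathcal C:=\bigcup_M\mathcal C_M$, and set
$$\|d\|_*:=\sup_{t>0}\,(t\wedge1)^{1/8}\big(|d(t)|+t|d'(t)|\big).$$
In Sections 6.2 and 6.3, constants are uniform over $g\in\mathcal C_M$.

Pathwise uniqueness and independence of Brownian increments give the restart identity
$$F^g(I+h)=\mathbb E^{\mathbb Q}\big[\mathbf 1_{\{\tau>h\}}F^{g_h}(I)\big],\qquad I\subset(0,\infty).\tag{6.3}$$

**Lemma 6.2.** *Let $g\in\mathcal C_M$ and $\zeta:=\inf\{t:|X_t|\ge M+1\}$. For every $h>0$, we have $g_h\in\mathcal C$ on $\{\tau>h\}$. Moreover, there is $\kappa_0\in(0,1)$ such that, for every $N$ and every $h\le1$,*
$$\mathbb Q^g\big(\zeta>h,\ \|g_h-g\|_*\le Ch^{\kappa_0}\big)\ge1-C_Nh^N.$$

The proof is in Appendix A.

**Lemma 6.3.** *Let $g\in\mathcal C_M$ and $\tilde g\in\mathcal C$ satisfy $\|\tilde g-g\|_*\le\varepsilon\le1$. For every $N$ and every Borel set $I\subset(0,\bar T]$,*
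$$|F^{\tilde g}(I)-F^g(I)|\le C\varepsilon^{1/8}F^g(I)+C_N\varepsilon^N.$$
*The constants do not depend on $\tilde g$ or $I$.*

*Proof.* We may assume that $\varepsilon$ is small, depending on $N$. Set $d:=\tilde g-g$ and $\eta:=\varepsilon^{1/4}$. Fix a smooth function $\chi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,\frac14]$ and to $0$ on $[\frac12,\infty)$. We work under $\mathbb Q^g$, with $\zeta$ as in Lemma 6.2.

**Step 1: A perturbation that vanishes after time $\eta$.** Let $e$ solve
$$e_t=d(t)\chi(t/\eta)+\int_0^{t\wedge\eta}K(t-s)\,\chi\Big(\frac{t-s}{\eta-s}\Big)\,\Xi_s\,dW_s,\qquad\Xi_s:=\big(\sigma(X_s+e_s)-\sigma(X_s)\big)\mathbf 1_{\{s<\zeta\wedge\eta\}}.$$
This equation is Lipschitz in $e$, its kernel is dominated by $K$, and $d$ is bounded. Picard iteration gives a solution with bounded moments of all orders. By the choice of $\chi$, we have $e_t=0$ for $t\ge\eta$.

For $t<\eta$, only the times $s>2t-\eta$ contribute to the integral. These satisfy $\eta-s\le2(\eta-t)$. Set
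$$\omega(t):=t^{-1/8}\,\frac{\eta-t}\eta,\qquad\Phi:=\sup_{0<t\le\eta'}\frac{\|e_t\|_p}{\omega(t)}<\infty,$$
where $\eta'<\eta$ and $p\ge2$. We have $\int_0^tK(t-s)^2s^{-1/4}ds\le Ct^{2H-1/4}$. The BDG inequality therefore gives $\Phi\le2\varepsilon+C_p\eta^H\Phi$. For small $\varepsilon$, it follows that
$$\forall t\in(0,\eta),\qquad\|e_t\|_p\le4\varepsilon\,\omega(t).\tag{6.4}$$

**Step 2: The remainder is a small drift.** By (3.1) and (3.2), on $[0,\bar T]$ and for $r\le1$, we can write
$$K\cdot(1-\chi(\cdot/r))=K*k_r,\qquad d\cdot(1-\chi(\cdot/\eta))=K*v^0,$$
with
$$\|k_r\|_{L^2}\le Cr^{\alpha-3/2}\le C/r,\qquad\|v^0\|_{L^2}\le C\varepsilon\eta^{-9/8}.$$
Define $v:=v^0+v^1+v^2$, where
$$v^1_t:=\int_0^{t\wedge\eta}k_{\eta-s}(t-s)\,\Xi_s\,dW_s,\qquad v^2_t:=\rho\big(\sigma(X_t+e_t)^2-\sigma(X_t)^2\big)\mathbf 1_{\{t<\zeta\wedge\eta\}}.$$
The BDG inequality and (6.4) give
$$\int_0^{\bar T}\|v^1_t\|_p^2\,dt\le C_p\int_0^\eta\frac{\varepsilon^2\omega(s)^2}{(\eta-s)^2}\,ds\le C_p\,\varepsilon^2\eta^{-5/4}.$$
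Since $|v^2|\le C(|e|+e^2)$, we also have $\|v_t^2\|_p\le C_p\,\varepsilon t^{-1/4}$. Minkowski's inequality yields
$$\big\|\,\|v\|_{L^2(0,\bar T)}\big\|_p\le C_p\,\varepsilon\eta^{-9/8}\le C_p\,\varepsilon^{1/2}.\tag{6.5}$$

By the stochastic Fubini theorem,
$$e=d\,\chi(\cdot/\eta)+K*(\Xi\,dW)-K*v^1.$$
In particular, $e$ has a continuous version. Let $\zeta':=\zeta$ if $\zeta\le\eta$, and $\zeta':=\infty$ otherwise. Adding the last identity to (3.3), we obtain, for $t<\tau\wedge\zeta'$ with $t\le\bar T$,
$$X_t+e_t=\tilde g(t)+\int_0^tK(t-s)\Big(\sigma(X_s+e_s)\,dW_s+\big(\rho\,\sigma(X_s+e_s)^2-v_s\big)\,ds\Big).\tag{6.6}$$

**Step 3: Change of measure.** Let $\varsigma:=\bar T\wedge\inf\{t:\int_0^t|v_s|^2ds\ge\varepsilon^{1/2}\}$, and set
$$\theta_t:=\frac{v_t}{\sigma(X_t+e_t)}\mathbf 1_{\{t<\varsigma\wedge\tau\}}.$$
Then $\int\theta^2\le C\varepsilon^{1/2}$. Let $\mathcal E$ be the corresponding exponential density. Under $\tilde{\mathbb Q}:=\mathcal E\cdot\mathbb Q$, the process $\tilde W:=W-\int\theta\,dt$ is a Brownian motion.

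Let $\tilde X$ solve (3.3) with initial curve $\tilde g$ and driver $\tilde W$, and let $\tilde\tau$ be its explosion time. By (6.6) and pathwise uniqueness, $\tilde X=X+e$ before $\tau\wedge\zeta'\wedge\varsigma$. Since $e$ is continuous, the events $\{\tilde\tau\in I\}$ and $\{\tau\in I\}$ coincide on
$$G:=\Big\{\zeta>\eta,\ \int_0^{\bar T}|v_s|^2ds<\varepsilon^{1/2},\ |\log\mathcal E|\le\varepsilon^{1/8}\Big\}.$$
Lemma 6.2, estimate (6.5) with large $p$, and the exponential martingale inequality give $\mathbb Q(G^c)\le C_N\varepsilon^{2N}$. By (3.6), $\tilde{\mathbb Q}(G^c)\le C_N\varepsilon^N$. Therefore
$$F^{\tilde g}(I)=\tilde{\mathbb Q}(\tilde\tau\in I)=\mathbb E^{\mathbb Q}\big[\mathcal E\,\mathbf 1_{G\cap\{\tau\in I\}}\big]+O(\varepsilon^N).$$
The lemma follows because $|\mathcal E-1|\le C\varepsilon^{1/8}$ on $G$. ∎

### 6.3. Proof of Theorem 3(i)

**Step 1: A Hölder density.** Set $\kappa:=\kappa_0/8$. Identity (6.3) and Lemmas 6.2 and 6.3 give, for small $h$ and Borel $I\subset(0,\bar T+1]$,
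$$|F^g(I+h)-F^g(I)|\le Ch^\kappa F^g(I)+Ch^2.\tag{6.7}$$
For $t\in[0,\bar T]$ and $l=2^{-j}$, set $q_l(t):=F^g((t,t+l])/l$. Since $q_{2l}(t)=\frac12(q_l(t)+q_l(t+l))$, taking $h=l$ in (6.7) gives
$$|q_{2l}-q_l|\le Cl^\kappa q_l+Cl.$$
The sums of $l^\kappa$ and $l$ over dyadic $l\le1$ are finite. Hence the functions $q_l$ are uniformly bounded, and they converge uniformly to a limit $q^g$ at rate $O(l^\kappa)$. The measures $q_l(t)\,dt$ converge vaguely to $F^g$, so $q^g$ is a density of $F^g$.

For $h\in(l/2,l]$, estimate (6.7) gives $|q_l(t+h)-q_l(t)|\le Ch^\kappa$. Thus $q^g$ is $\kappa$-Hölder on $[0,\bar T]$, uniformly over $g\in\mathcal C_M$. By Lemma 3.2, $m'=q^g$.

**Step 2: Positivity does not depend on the initial curve.** Suppose that $q^g(t_0)>0$ with $t_0<\bar T$, and let $\tilde g\in\mathcal C$. We show that $q^{\tilde g}(t_0)>0$.

For $r\le1$, the curves $g^r:=g+(\tilde g-g)\chi(\cdot/r)$ belong to a single class $\mathcal C_{M'}$. They satisfy $\|g^r-g\|_*\le Cr^{1/8}$. Step 1 and Lemma 6.3 give, for small $l$,
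$$|q^{g^r}(t_0)-q^g(t_0)|\le Cl^\kappa+Cr^{1/64}/l.$$
Choosing first $l$ and then $r$ small, we obtain $q^{g^r}(t_0)>0$.

The function $\tilde g-g^r$ is $C^1$ and vanishes near zero. By (3.2), it equals $K*v$ on $[0,\bar T]$ for a deterministic $v\in L^2$. Adding the drift $-v_t\sigma_t^{-1}\mathbf 1_{\{t<\tau\wedge\bar T\}}$ to $W$ therefore turns $\mathbb Q^{\tilde g}$ into $\mathbb Q^{g^r}$ on $[0,\bar T]$. By (3.6), for every $p>1$ and all small $l$,
$$F^{\tilde g}((t_0,t_0+l])\ge c_p\,F^{g^r}((t_0,t_0+l])^{\frac p{p-1}}\ge c_p\,l^{\frac p{p-1}}.$$
If $q^{\tilde g}(t_0)$ were zero, the left-hand side would be $O(l^{1+\kappa})$ by Step 1. This is a contradiction for large $p$.

**Step 3: Positivity at every time.** Let $T>0$. Theorem 2 implies that $m(T)>0$, so $q^g(t_0)>0$ for some $t_0\in(0,T)$. Put $h:=T-t_0$. By Lemma 3.2, $\mathbb Q(\tau>h)=\mathbb E[S_h]>0$. Identity (6.3), Fatou's lemma and Step 2 give
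$$q^g(T)\ge\mathbb E^{\mathbb Q}\big[\mathbf 1_{\{\tau>h\}}\,q^{g_h}(t_0)\big]>0.$$
∎

### 6.4. Proof of Theorem 3(ii)

Fix $\varepsilon\in(0,1)$. We apply Lemma 6.1 with horizon $T+1$ and $n=a^{1/4}$. For large $a$, the following inclusions hold on $\mathcal G_n$:
$$\{T<\tau\le T+(1-\varepsilon)\delta(a)\}\subset\{t_a<T<\tau\}\subset\{T<\tau\le T+(1+\varepsilon)\delta(a)\}.$$
We have $\mathbb Q(\mathcal G_n^c)=o(\delta(a))$. Since $\varepsilon$ is arbitrary, part (i) gives
$$\mathbb Q(\tau>T,\ A_T>a)\sim m'(T)\,\delta(a)\qquad\text{as }a\to\infty.\tag{6.8}$$

By Lemma 3.2,
$$\mathbb E[(S_T-e^k)^+]=\mathbb E^{\mathbb Q}\big[(1-e^k/S_T)^+\mathbf 1_{\{\tau>T\}}\big].$$
Under $\mathbb Q$, we have $\log S_T=B'_{A_T}+A_T/2$ on $\{\tau>T\}$ for a Brownian motion $B'$. Outside an event of probability $Ce^{-c\sqrt k}$, we have $|B'_r|\le(r\vee k)^{3/4}$ for all $r$. Outside that event and for large $k$,
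$$(1-e^{-\varepsilon k/2})\,\mathbf 1_{\{A_T>2(1+\varepsilon)k\}}\le(1-e^k/S_T)^+\le\mathbf 1_{\{A_T>2(1-\varepsilon)k\}}.$$
Using (6.8) and letting $\varepsilon\downarrow0$ gives $\mathbb E[(S_T-e^k)^+]\sim m'(T)\,\delta(2k)$. This is the stated formula. ∎

## 7. Conclusion

In quadratic Volterra Heston models with $\rho\neq0$, the expected price decreases at a strictly positive rate at every maturity. This rate determines the far call wing exactly. The function $I_T$ governs the short-maturity size of the bubble, the put wing and the VIX wing.

The asymptotics of probabilities in Theorems 1 and 2 are logarithmic, so they do not give numerical bounds for calibrated parameters. The proofs also use a positive lower bound on $\sigma$. They do not cover the Guyon–Lekeufack models studied in [14], whose volatility can vanish.

## Appendix A. Proof of Lemma 6.2

On $\{\tau>h\}$, integration by parts gives
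$$g_h(t)-g(h+t)=K(h+t)Z_h+\int_0^h|K'(t+u)|\,(Z_h-Z_{h-u})\,du.$$
Let $j\in\{0,1,2\}$, $t>0$ and $0<u\le h\le\bar T$. By (3.1) and the monotonicity of $K$,
$$t^j|K^{(j)}(h+t)|\le Ch^{\alpha-1},\qquad t^j|K^{(j+1)}(t+u)|\le Cu^{\alpha-2}.$$
Hence
$$\sup_{t>0}\,t^j\Big|\frac{d^j}{dt^j}\big(g_h(t)-g(h+t)\big)\Big|\le C[Z]_h\,h^{\alpha+\beta-1}.\tag{A.1}$$
Continuity of $g_h$ at zero follows from dominated convergence. Since $g(h+\cdot)\in\mathcal C_M$, this proves that $g_h\in\mathcal C$.

The stopped process $Z_{\cdot\wedge\zeta}$ has bounded drift and diffusion coefficients. Kolmogorov's criterion and scaling give $\|[Z_{\cdot\wedge\zeta}]_h\|_p\le C_ph^{1/2-\beta}$ for every $p$ and $h\le1$. Thus the event $E_h:=\{[Z_{\cdot\wedge\zeta}]_h\le1\}$ has probability at least $1-C_Nh^N$.

On $E_h$, formula (3.4) gives $|X_t-g(t)|\le Ch^{\alpha+\beta-1}$ for $t\le h\wedge\zeta$. For small $h$, this is less than $1$, and so $\zeta>h$. Finally, $g\in\mathcal C_M$ implies
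$$|g(h+t)-g(t)|+t\,|g'(h+t)-g'(t)|\le C\min(1,h/t),$$
so that $\|g(h+\cdot)-g\|_*\le Ch^{1/8}$. Together with (A.1), this proves the lemma with $\kappa_0=\min(\frac18,\alpha+\beta-1)$. Values of $h$ bounded away from zero are covered by increasing $C_N$. ∎
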